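\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\haus}{\mathscr H^1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
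\DeclareMathOperator{\sgn}{sgn}

\title{Ground states and frustration in three-dimensional magnetostriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetostriction, frustration, convex integration, twinning, divergence-free fields}
\subjclass[2020]{49J45; 74F15; 74N15}

\begin{document}

\begin{abstract}
We determine which ferromagnetic crystals have a ground state in the three-dimensional, finite-strain theory of magnetostriction of James and Kinderlehrer, where exchange energy is neglected. The answer covers the seven holohedries, with arbitrary easy axes and spontaneous strains. On a body of class $C^1$, there is no minimizer precisely when the variants differ by plane strains and no two easy axes share a strain. Thus cubic crystals always have states free of both stress and stray field, while an arbitrarily small magnetostriction can frustrate a tetragonal crystal. For existence, we treat twinning as a control system and obtain a convex integration scheme from its Lie brackets. For nonexistence, we prove a rigidity property of bounded divergence-free fields.
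\end{abstract}
\maketitle

\section{Introduction}

In this paper, we decide when the energy of a large, deformable ferromagnetic crystal attains its infimum.

In the theory of James and Kinderlehrer \cite{jk93}, which builds on that of Brown \cite{brown}, a body with reference configuration $\Omega\subset\R^3$ is described by a deformation $y\colon\Omega\to\R^3$ and a magnetization $m\colon y(\Omega)\to\R^3$. Its energy is
\begin{equation}\label{eq:E}
E(y,m)\coloneqq\int_\Omega W(\nabla y,m\circ y)\dd x+\frac{\mu_0}{2}\int_{\R^3}|\nabla\zeta_m|^2\dd\xi,
\qquad \Delta\zeta_m=\dv(\chi_{y(\Omega)}m)\ \text{ in }\R^3.
\end{equation}
The density $W\geq0$ vanishes on finitely many wells, related to each other by the symmetry of the lattice. Each well prescribes an easy axis for the magnetization together with a spontaneous strain. The second integral is the energy of the stray field. Exchange energy is left out, as is customary for large specimens.

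Fine layers of opposite magnetization show that $\inf E=0$. A minimizer must therefore lie in the wells almost everywhere and carry no magnetic charge, either in the bulk or on the boundary. If there is no such state, minimizing sequences are forced to refine indefinitely, and the crystal is said to be \emph{frustrated}.

For rigid bodies, James and Kinderlehrer \cite{jk90} showed that uniaxial crystals are frustrated and cubic ones are not; see \cite{df} for general easy axes. Their minimizers consist of prismatic closure domains. These no longer fit together once each domain is strained according to its magnetization, and the analysis of magnetostriction in \cite{dj,jk93} proceeds through minimizing sequences. DeSimone and Dolzmann \cite{dd} constructed exact minimizers for a two-dimensional version of \eqref{eq:E}. To our knowledge, the three-dimensional problem has remained open, even for the wells of iron or Terfenol-D.

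Two neighbouring problems are better understood. When exchange energy is included, the direct method applies \cite{bhm,bdk,ksz,rl}; the compactness of magnetizations used in these works is not available for \eqref{eq:E}. When there is no magnetization, exact solutions are known from convex integration, notably for two wells in the plane \cite{ms} and for the three cubic-to-tetragonal wells in space \cite{cdk}.

Call the wells \emph{plane} if all their Cauchy--Green tensors agree on some nonzero vector, and \emph{separated} if distinct easy axes carry distinct strains. Our main result can be stated as follows. The exact hypotheses are in Subsection \ref{subs:model}, and the two parts are contained in Theorems \ref{thm:existence} and \ref{thm:frustration}.

\begin{theorem}[Classification]\label{thm:main}
Let the symmetry group be any of the seven holohedries.
\begin{enumerate}
\item[(i)] If the wells are not plane, or not separated, then $E$ has a minimizer on every bounded Lipschitz domain.
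\item[(ii)] If the wells are plane and separated, then $E$ has no minimizer on any bounded domain of class $C^1$.
\end{enumerate}
\end{theorem}

Every cubic crystal falls under (i), with no smallness or genericity condition on the strain. Part (ii) contains the uniaxial case, but also crystals that would not be frustrated if they were rigid. Examples are tetragonal and hexagonal crystals whose easy axes lie in the basal plane and carry distinct strains.

The proof of (i) uses the method of in-approximations of Gromov \cite{gromov} and M\"uller and \v Sver\'ak \cite{ms}. One needs open sets of pairs of strain and magnetization that converge to the wells, each obtained from the next by lamination. For the three elastic wells in \cite{cdk}, such sets come from an explicit computation. Here there are up to $48$ variants in a space of dimension eight, and we do not compute any hull. Instead, we observe that twinning a state with its mirror image defines a flow on the state space. The Lie brackets of these flows generate all directions as soon as the wells are not plane. An accessibility argument from control theory \cite{krener,sussmann} then provides the open sets.

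The proof of (ii) starts from the rigidity of plane strains, due to Ball and James \cite{bj}. It forces the variants to be arranged in columns, but leaves their cross-sections and the sign of the magnetization merely measurable. We show that a divergence-free field with this structure cannot terminate at a surface transversal to it. The tools are the superposition principle \cite{ags}, the local stream functions of Bianchini, Bonicatto and Gusev \cite{bbg}, and the structure of level sets of Lipschitz functions \cite{abc}. Self-contact of the body is allowed.

We do not treat symmetry groups other than the holohedries, and in case (ii) we make no claim about bodies with edges.

Section \ref{sec:prel} gathers the known results that we use. Section \ref{sec:existence} presents the model and proves part (i) of Theorem \ref{thm:main}. Part (ii) is proved in Section \ref{sec:frustration}.

\section{Preliminaries}\label{sec:prel}

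We write $SL(3)$ for the set of $3\times3$ matrices of determinant one and $x=(x',x_3)$ for points of $\R^3$. Sobolev maps are identified with their continuous representatives. We start with two properties of volume-preserving deformations.

\begin{lemma}[Invertibility]\label{lem:inverse}
Let $O\subset\R^3$ be a domain. Let $y\in W^{1,\infty}_{\rm loc}(O;\R^3)$ be injective outside a null set, with $\nabla y$ bounded and $\det\nabla y=1$ a.e. Then $y$ is a locally bi-Lipschitz homeomorphism onto an open set, and $\nabla y^{-1}=(\nabla y)^{-1}\circ y^{-1}$ a.e.
\end{lemma}

\begin{proof}
The map $y$ is quasiregular and not constant, hence open by Reshetnyak's theorem \cite[Chapter I]{rickman}. If two points had the same image, disjoint neighbourhoods of them would have images overlapping in an open set. This is impossible, because $y$ is injective outside a null set and maps null sets to null sets. By \cite[Proposition 2.5]{bdk}, applied on balls, the inverse belongs to $W^{1,1}_{\rm loc}$ and has the stated gradient, which is bounded.
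\end{proof}

The next lemma is a special case of \cite{bj}. We include its short proof.

\begin{lemma}[Plane strain]\label{lem:plane-strain}
Let $y$ be as in Lemma \ref{lem:inverse} and let $(\nabla y)^\top\nabla y\,e_3=e_3$ a.e. Then, after composing $y$ with a rigid motion, $y_3=x_3$ and $\partial_3y=e_3$ in $O$.
\end{lemma}

\begin{proof}
Let $f$ be the third component of $y^{-1}$. Then $\nabla f\circ y=(\nabla y)^{-\top}e_3=\partial_3y$, and this is a unit vector. For $\theta\in C_c^\infty(y(O))$ we have
\[
\int_{y(O)}\nabla f\cdot\nabla\theta\dd\xi=\int_O\partial_3(\theta\circ y)\dd x=0 .
\]
So $f$ is harmonic and $2|\nabla^2f|^2=\Delta|\nabla f|^2=0$. Hence $f$ is affine, and after a rigid motion $f(\xi)=\xi_3$.
\end{proof}

We quote three further results. The first is \cite[Theorem 1.3]{ms}, applied to a neighbourhood of two matrices in $SL(3)$. The bound on $|u|$ and the passage to arbitrary open sets follow by rescaling and a Vitali covering.

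\begin{theorem}[Volume-preserving lamination]\label{thm:ms}
Let $F\in SL(3)$, let $a,n\in\R^3\setminus\{0\}$ be orthogonal, and let $t_-<0<t_+$. For every bounded open set $O$ and every $\delta>0$ there is a Lipschitz map $u\colon\R^3\to\R^3$ that vanishes outside $O$, is locally affine on an open subset of $O$ of full measure, and satisfies
\[
|u|\leq\delta,\qquad\det(F+\nabla u)=1,\qquad\dist\big(\nabla u,\{t_-Fa\otimes n,\,t_+Fa\otimes n\}\big)<\delta\quad\text{a.e. in }O.
\]
\end{theorem}

The second is \cite[Theorem 8.2.1]{ags} for a stationary solution of the continuity equation.

\begin{theorem}[Superposition principle]\label{thm:superposition}
Let $m\colon\R^3\to\R^3$ be a bounded Borel field with compact support and $\dv m=0$. Then there is a finite measure $\eta$ on the Lipschitz curves $\Gamma\colon[-1,1]\to\R^3$ solving $\dot\Gamma=m(\Gamma)$ a.e., whose image under $\Gamma\mapsto\Gamma(r)$ is the Lebesgue measure on $\{m\neq0\}$ for every $r$.
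\end{theorem}

The third is part of \cite[Theorem 2.5]{abc}.

\begin{theorem}[Level sets]\label{thm:abc}
Let $\psi\colon\R^2\to\R$ be Lipschitz with compact support. For almost every $h\in\R$, at $\haus$-almost every point of $\{\psi=h\}$ the gradient $\nabla\psi$ exists and is nonzero, and the connected component of $\{\psi=h\}$ through that point is a Jordan curve of finite length.
\end{theorem}

\section{Crystals with Ground States}\label{sec:existence}

\subsection{The model and its wells}\label{subs:model}

Fix a bounded Lipschitz domain $\Omega\subset\R^3$ and $p>3$. We use the deformations of \cite{bdk}, without boundary conditions, and set
\[
\cQ\coloneqq\big\{(y,m):\ y\in W^{1,p}(\Omega;\R^3),\ \det\nabla y>0\text{ a.e.},\ y\text{ injective outside a null set},\ m\in L^2(y(\Omega);\R^3)\big\}.
\]
Preimages of null sets under $y$ are null, so $m\circ y$ is well defined. In \eqref{eq:E}, $\mu_0>0$ and $\nabla\zeta_m$ is the $L^2$-projection of $\chi_{y(\Omega)}m$ onto gradients.

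Let $G\subset O(3)$ be a holohedry, that is, the point group of a Bravais lattice. A unit vector $e$ is a \emph{mirror normal} if $\sigma_e\coloneqq I-2e\otimes e$ belongs to $G$. Each of the seven holohedries is generated by its reflections $\sigma_e$ and by $-I$. We assume that $W$ is a Borel function with values in $[0,+\infty]$ and zero set
\[
K\coloneqq\{(RU_0Q,\pm Rm_0):\ R\in SO(3),\ Q\in G\cap SO(3)\},
\]
where $U_0$ is symmetric and positive definite and $m_0\neq0$. The value $+\infty$ can be used to impose a saturation constraint. After a dilation of the reference configuration, $\det U_0=1$.

It is convenient to pull the magnetization back to the reference configuration. Let $g\in G$ act on pairs by $g(C,M)\coloneqq(gCg^\top,gM)$, and set
\[
z_0=(C_0,M_0)\coloneqq(U_0^2,U_0^{-1}m_0),\qquad Z\coloneqq Gz_0.
\]
For $\det F>0$ we then have
\begin{equation}\label{eq:KZ}
(F,m)\in K\quad\Longleftrightarrow\quad(F^\top F,F^{-1}m)\in Z .
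\end{equation}
If $(C,M)\in Z$, we call $\R M$ an \emph{easy axis} and $C$ its \emph{strain}. As usual in magnetostriction \cite{dj,jk93}, we assume throughout that the easy axis determines the strain:
\begin{equation}\label{eq:H}
(C,M),\,(C',M)\in Z\quad\Longrightarrow\quad C=C'.
\end{equation}
The wells are \emph{separated} if distinct easy axes have distinct strains. They are \emph{plane} if
\begin{equation}\label{eq:plane}
\text{there is $d\neq0$ such that $Cd=C_0d$ for every strain $C$.}
\end{equation}
We denote by $V$ the span of the easy axes.

\begin{remark}[The infimum]\label{rem:inf}
As is well known \cite{jk90,jk93}, $\inf_\cQ E=0$. Take $y(x)=U_0x$ and $m_j(\xi)=\sgn(\sin(j\,n\cdot\xi))\,m_0$, where $n\neq0$ and $n\cdot m_0=0$. For $\theta\in C_c^\infty(U_0\Omega)$, the functions $\dv(\theta m_j)=m_j\cdot\nabla\theta$ tend to zero weakly in $L^2$, so the stray field of $\theta m_j$ tends to zero strongly. The stray field of $(\chi_{U_0\Omega}-\theta)m_j$ has norm at most $|m_0|\,\|\chi_{U_0\Omega}-\theta\|_{L^2}$, which is arbitrarily small.
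\end{remark}

The following lemma contains all the crystallography needed in the proofs.

\begin{lemma}[Plane and nonplane wells]\label{lem:mirrors}
\leavevmode
\begin{enumerate}
\item[(i)] If \eqref{eq:plane} holds and there are at least two strains, then the line $\R d$ is $G$-invariant and is not an easy axis.
\item[(ii)] If the wells are not plane, there are pairwise nonparallel mirror normals $n_1,n_2,n_3$ such that none of the vectors $n_i$ and $n_i\times n_j$, $i\neq j$, is a common eigenvector of all the strains.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two distinct strains have the same determinant, so their difference cannot have rank one. Its kernel is therefore $\R d$. For $g\in G$, the vector $gd$ also satisfies \eqref{eq:plane}, whence $gd\in\R d$. If $\R d$ were an easy axis, it would be the only one, and by \eqref{eq:H} there would be only one strain.

(ii) The set $\mathcal E$ of common eigenvectors is $G$-invariant. It contains the cross product of any two nonparallel elements. It contains no vector spanning a $G$-invariant line, since such a vector would satisfy \eqref{eq:plane}. We go through the holohedries.

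In the triclinic case there is one strain. In the monoclinic case the strains are $C_0$ and $\sigma_eC_0\sigma_e$, and they agree on vectors orthogonal to $e$ and $C_0e$. So in both cases the wells are plane.

In the orthorhombic case, take the three mirror normals. They, and hence their cross products, span invariant lines.

In the rhombohedral, tetragonal and hexagonal cases, the principal axis $\R\nu$ is invariant, so $\nu\notin\mathcal E$. Take three nonparallel mirror normals orthogonal to $\nu$. Their cross products are parallel to $\nu$. If $n_i\in\mathcal E$, then its image under a rotation in $G$ of order $3$ or $4$ about $\nu$ is also in $\mathcal E$. This gives $\nu\in\mathcal E$, a contradiction.

In the cubic case, take $n_i$ parallel to $(1,-1,0)$, $(0,1,-1)$ and $(1,0,-1)$ in the cubic basis. Their cross products are parallel to $(1,1,1)$. If one of these vectors were in $\mathcal E$, then all face diagonals or all body diagonals would be eigenvectors of $C_0$. Nonorthogonal eigenvectors have the same eigenvalue, so $C_0=I$ and the wells would be plane.
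\end{proof}

\begin{example}[Cubic and easy-plane crystals]\label{ex:crystals}
Let $G$ be cubic. If $C_0\neq I$, there are several strains and no invariant line, so the wells are not plane by Lemma \ref{lem:mirrors}(i). If $C_0=I$, they are not separated.

Let $G$ be tetragonal or hexagonal with principal axis $e_3$, and let $M_0\perp e_3$. The reflection $\sigma_{e_3}\in G$ fixes $M_0$, hence also $C_0$ by \eqref{eq:H}. So $e_3$ is an eigenvector of $C_0$ and the wells are plane. For instance, in the tetragonal case with $M_0=e_1$ and $C_0=\diag(c_1,c_2,c_3)$, Theorem \ref{thm:main} says that a ball has a ground state if and only if $c_1=c_2$.
\end{example}

We now state the main result of this section. For nonplane wells, it also allows us to prescribe the boundary values and the stray field.

\begin{theorem}[Existence of ground states]\label{thm:existence}
If the wells are not plane or not separated, then there is $(y,m)\in\cQ$ with $E(y,m)=0$.

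Moreover, if the wells are not plane, there is a relatively open set $\cU_*\subset SL(3)\times V$, independent of $\Omega$ and meeting $SL(3)\times\{0\}$, with the following property. For every $(F,M)\in\cU_*$ there is $(y,m)\in\cQ$ such that $y$ is bi-Lipschitz, $y(x)=Fx$ on $\partial\Omega$, and
\begin{equation}\label{eq:exact}
(\nabla y,m\circ y)\in K\ \text{ a.e. in }\Omega,\qquad\dv(\chi_{y(\Omega)}m)=\dv(\chi_{F\Omega}FM)\ \text{ in }\R^3 .
\end{equation}
If in addition $G$ is cubic, then $V=\R^3$ and $(I,0)\in\cU_*$.
\end{theorem}

\begin{remark}[Applied fields]
Let $G$ be cubic with $C_0\neq I$, let $\Omega$ be an ellipsoid, and impose $y(x)=Fx$ on $\partial\Omega$, so that $y(\Omega)=F\Omega$ up to a null set. Subtract from $E$ the term $\int_{F\Omega}h\cdot m\dd\xi$, with $h$ constant. The two magnetic terms depend on $m$ only through $\dv(\chi_{F\Omega}m)$. Since a uniformly magnetized ellipsoid has a uniform interior field, their sum is minimized over $L^2(F\Omega;\R^3)$ by a constant that depends linearly on $h$. Hence \eqref{eq:exact} gives a minimizer whenever $h$ is small and $F\in SL(3)$ is close to $I$.
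\end{remark}

\subsection{Twinning as a control system}\label{subs:twinning}

In this subsection the wells are not plane. Then there are at least two strains, so $\dim V\geq2$ by \eqref{eq:H}. Let $\cC$ be the manifold of positive definite symmetric matrices of determinant one, and let $\cS\coloneqq\cC\times V$. For $\cA\subset\cS$, set
\[
\widehat\cA\coloneqq\{(F,M)\in SL(3)\times V:\ (F^\top F,M)\in\cA\}.
\]
Two points $(F,M)$ and $(F',M')$ of $SL(3)\times V$ are \emph{compatible} if
\[
F'-F=Fa\otimes n,\qquad(M'-M)\cdot n=0
\]
for some $a\in\R^3$ and $n\neq0$. In this case $a\cdot n=0$, and the segment between the two points lies in $SL(3)\times V$.

For $\cU\subset SL(3)\times V$, let $\cU^{0}\coloneqq\cU$, let $\cU^{k+1}$ be the union of the segments with compatible endpoints in $\cU^k$, and let $\cU^\lc\coloneqq\bigcup_k\cU^k$. Compatibility is preserved when $F$ is multiplied on the left by an element of $SL(3)$ and $M$ is translated in $V$. Hence, if $\cU$ is bounded and open, so are all these sets.

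Compatibility is also preserved by $(F,M)\mapsto(RFQ^\top,\pm QM)$, where $R\in SO(3)$ and $Q\in G\cap SO(3)$. Therefore, if $\cA\subset\cS$ is open and $G$-invariant, there is an open $G$-invariant set $\cA^\lc\subset\cS$ with $(\widehat\cA)^\lc=\widehat{\cA^\lc}$.

Fix a mirror normal $e$. With respect to the splitting $\R^3=\R e\oplus e^\perp$, write
\[
C=\begin{pmatrix}\alpha&r^\top\\ r&B\end{pmatrix},\qquad M=(\mu,\tau),\qquad\beta\coloneqq r\cdot B^{-1}r<\alpha .
\]
For $\lambda\in\R$, define the \emph{twinning maps}
\begin{align*}
T^{e,1}_\lambda(\alpha,r,B;\mu,\tau)&\coloneqq\big(\alpha-(1-\lambda^2)\beta,\ \lambda r,\ B;\ \mu,\ \lambda\tau\big),\\
T^{e,2}_\lambda(\alpha,r,B;\mu,\tau)&\coloneqq\big(\alpha,\ \lambda r,\ B-(1-\lambda^2)\,r\otimes r/\alpha;\ \lambda\mu,\ \tau\big),\\
T^0_\lambda(C,M)&\coloneqq(C,\lambda M).
\end{align*}
The first preserves $B$ and the Schur complement $\alpha-\beta$. The second preserves $\alpha$ and $B-r\otimes r/\alpha$. Since also $\sigma_eV=V$, all three map $\cS$ to itself. They are real analytic in all variables and equal the identity for $\lambda=1$. For $\lambda=-1$ they act as the elements $-\sigma_e$, $\sigma_e$ and $-I$ of $G$, respectively.

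The first two families describe the two twins given by Mallard's law \cite{bhattacharya}, with the sign of the magnetization chosen so that the interface is uncharged, as in the laminates of \cite{jk93}. The third describes $180^\circ$ walls. We apply them to arbitrary states, and not only to the wells.

\begin{lemma}[Twinning]\label{lem:twinning}
Let $\cA\subset\cS$ be open and $G$-invariant. Then every twinning map with $|\lambda|\leq1$ sends $\cA^\lc$ into itself.
\end{lemma}

\begin{proof}
Let $z=(F^\top F,M)\in\cA^\lc$ with $F\in SL(3)$. Let $M_\lambda$ be the second component of $T_\lambda z$. For the three families, set respectively
\[
F_\lambda\coloneqq F\big(I-(1-\lambda)B^{-1}r\otimes e\big),\qquad F_\lambda\coloneqq F\big(I-(1-\lambda)\,e\otimes r/\alpha\big),\qquad F_\lambda\coloneqq F.
\]
Multiplying out gives $T_\lambda z=(F_\lambda^\top F_\lambda,M_\lambda)$. The map $\lambda\mapsto(F_\lambda,M_\lambda)$ is affine, and its values at $\lambda=\pm1$ belong to $\widehat{\cA^\lc}$ because $T_{\pm1}z\in Gz$. These two values are compatible. Indeed, $n=e$ works for the first family, and $n=r$ works for the second if $r\neq0$. In the remaining cases $F_\lambda=F$, and any $n$ orthogonal to $M_1-M_{-1}$ works.
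\end{proof}

A \emph{word} is a map $\Phi(\lambda,z)=T^{(k)}_{\lambda_k}\circ\dots\circ T^{(1)}_{\lambda_1}(z)$, with $\lambda\in\R^k$, where each $T^{(i)}$ is one of the families above. We call $z\in\cS$ \emph{regular} if $z=\Phi(\lambda,z_0)$ for some word and some $\lambda\in(-1,1)^k$ such that $\partial_\lambda\Phi(\lambda,z_0)$ maps onto $T_z\cS$. This is the notion of normal reachability of \cite{sussmann}.

\begin{proposition}[Accessibility]\label{prop:access}
There are regular states arbitrarily close to $z_0$.
\end{proposition}

\begin{proof}
The proof has three steps. The first is the maximal rank argument of \cite{krener}.

\textbf{Step 1 (A word of maximal rank).} Let $\varrho$ be the largest rank of $\partial_\lambda\Phi(\lambda,z_0)$ over all words and all real parameters, and fix a word attaining it. Appending letters preserves this property, since the new parameters can be set equal to $1$. The maps $T_{-1}$ generate $G$, so we may also assume that $\Phi(\R^k,z_0)\supset Z$.

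Write $(C(\lambda),M(\lambda))\coloneqq\Phi(\lambda,z_0)$ and let $n_1,n_2,n_3$ be given by Lemma \ref{lem:mirrors}(ii). Consider the following conditions on $\lambda$:
\begin{enumerate}
\item[(a)] $\partial_\lambda\Phi(\lambda,z_0)$ has rank $\varrho$;
\item[(b)] none of the vectors $n_i$ and $n_i\times n_j$ is an eigenvector of $C(\lambda)$;
\item[(c)] the orbit $GM(\lambda)$ spans $V$, and $M(\lambda)\cdot e\neq0$ for every mirror normal $e\notin V^\perp$.
\end{enumerate}
They require finitely many vector-valued analytic functions of $\lambda$ not to vanish. None of these functions is identically zero, by the choice of the word and because $\Phi(\R^k,z_0)\supset Z$. So (a)--(c) hold on a dense open subset of $\R^k$.

Fix $\lambda$ in this set and write $z=(C,M)\coloneqq\Phi(\lambda,z_0)$. By the constant rank theorem, the image of a small neighbourhood of $\lambda$ is a submanifold $\cN\subset\cS$ of dimension $\varrho$. Each vector field $\partial_\lambda T_\lambda|_{\lambda=1}$ is tangent to $\cN$ at every point, since otherwise appending $T$ would increase the rank. Hence the Lie brackets of these fields are tangent to $\cN$ as well.

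\textbf{Step 2 (Strain directions).} For a mirror normal $e$, the fields generated by $T^{e,1}$, $T^{e,2}$ and $T^0$ are
\[
X_1=(2\beta,r,0;0,\tau),\qquad X_2=(0,r,2r\otimes r/\alpha;\mu,0),\qquad X_0=(0,0,0;\mu,\tau).
\]
With $[X_1,X_2]=(DX_2)X_1-(DX_1)X_2$, we compute
\begin{equation}\label{eq:brackets}
X_1+X_2-X_0=2\Big(\beta,\,r,\,\frac{r\otimes r}{\alpha};\,0,0\Big),\qquad
[X_1,X_2]=4\Big(1-\frac\beta\alpha\Big)\Big({-\beta},\,0,\,\frac{r\otimes r}{\alpha};\,0,0\Big).
\end{equation}
Take $e=n_i$ and evaluate at $z$. By (b) we have $r\neq0$, so the two vectors in \eqref{eq:brackets} are linearly independent. Their magnetic components vanish, and their matrix components annihilate $d_i\coloneqq n_i\times Cn_i=e\times r\neq0$. Since
\[
T_C\cC=\{H=H^\top:\ C^{-1}:H=0\},
\]
the space $\Pi_i\coloneqq\{H\in T_C\cC:\ Hd_i=0\}$ has dimension two. We conclude that $\Pi_i\times\{0\}\subset T_z\cN$.

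The planes $d_i^\perp=\operatorname{span}\{n_i,Cn_i\}$ are distinct. Otherwise some $\operatorname{span}\{n_i,n_j\}$ would be invariant under $C$, and $n_i\times n_j$ would be an eigenvector, against (b).

Let $S$ be a symmetric matrix orthogonal to $\Pi_1+\Pi_2+\Pi_3$. For each $i$ there is $c_i\in\R$ such that the quadratic form $S-c_iC^{-1}$ vanishes on $d_i^\perp$. Any two of these planes share a line and $C^{-1}$ is positive definite, so $c_1=c_2=c_3$. A quadratic form vanishing on three distinct planes is zero, so $S$ is a multiple of $C^{-1}$. Therefore $\Pi_1+\Pi_2+\Pi_3=T_C\cC$ and
\begin{equation}\label{eq:strain-directions}
T_C\cC\times\{0\}\subset T_z\cN .
\end{equation}

\textbf{Step 3 (Magnetic directions).} Let $V'\coloneqq\{b\in V:\ (0,b)\in T_z\cN\}$. By \eqref{eq:strain-directions}, $V'$ contains the magnetic components of $X_0$ and $X_2$, namely $M$ and $(M\cdot e)e$. By (c), it contains every mirror normal $e\notin V^\perp$, and so it is invariant under the corresponding reflections. The other reflections act trivially on $V$. Thus $V'$ is $G$-invariant and contains $M$, so $V'=V$ by (c).

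We have shown that $\varrho=\dim\cS$. It remains to choose parameters in $(-1,1)^k$ that satisfy (a) and converge to $(1,\dots,1)$.
\end{proof}

\begin{lemma}[In-approximation]\label{lem:inapprox}
There are nonempty open $G$-invariant sets $\cA_j\subset\cS$, $j\geq1$, such that $\cA_j\subset\cA_{j+1}^\lc$ and $\dist(z,Z)<1/j$ for all $z\in\cA_j$.
\end{lemma}

\begin{proof}
Let $z=\Phi(\lambda,z_0)$ be regular. By the implicit function theorem, there are open neighbourhoods $N(z)$ of $z$ and $N'(z)$ of $z_0$ such that
\begin{equation}\label{eq:stable}
N(z)\subset\Phi\big((-1,1)^k,z'\big)\quad\text{for every }z'\in N'(z).
\end{equation}
Using Proposition \ref{prop:access}, choose regular states $z_j$ inductively, with $|z_j-z_0|<1/j$ and $z_{j+1}\in N'(z_j)$. Shrink $N(z_j)$ so that it lies within distance $1/j$ of $z_0$, and set $\cA_j\coloneqq GN(z_j)$. Since $z_{j+1}\in\cA_{j+1}$, Lemma \ref{lem:twinning} and \eqref{eq:stable} give $N(z_j)\subset\cA_{j+1}^\lc$. The last set is $G$-invariant, so it contains $\cA_j$.
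\end{proof}

\subsection{Convex integration and existence of minimizers}

A \emph{test pair} on a bounded open set $O$ is a pair of continuous maps $u,A\colon\R^3\to\R^3$ vanishing outside $O$, such that $(\nabla u,\curl A)$ is bounded, vanishes a.e. outside $O$, and is locally constant on an open subset of $O$ of full measure. We say that $(F,M)$ is \emph{resolved in} $\cU$ if, on every bounded open set $O$, there are test pairs of arbitrarily small uniform norm with
\begin{equation}\label{eq:resolved}
(F+\nabla u,\,M+\curl A)\in\cU\quad\text{a.e. in }O.
\end{equation}

Suppose that a test pair satisfies \eqref{eq:resolved} and that every point of $\cU$ is resolved in a bounded set $\cU'$. On the $i$-th component of the open set where $(\nabla u,\curl A)$ is locally constant, add a test pair of norm at most $2^{-i}\varepsilon$ that resolves the value taken there. The result is a test pair within distance $\varepsilon$ of $(u,A)$, and it satisfies \eqref{eq:resolved} with $\cU'$ in place of $\cU$. We call this operation \emph{refinement}.

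\begin{lemma}[Coupled lamination]\label{lem:lamination}
Let $\dim V\geq2$ and let $\cU\subset SL(3)\times V$ be bounded and open. Then every point of $\cU^\lc$ is resolved in $\cU$.
\end{lemma}

\begin{proof}
By refinement and induction, it suffices to treat $(F,M)\in\cU^1\setminus\cU$. Then
\[
(F+t_\pm Fa\otimes n,\ M+t_\pm b)\in\cU
\]
for some $t_-<0<t_+$, $n\neq0$, $a\in\R^3$ and $b\in V$ with $a\cdot n=b\cdot n=0$. Since $\cU$ is open, we may perturb $n$ and $a$. If $n\in V^\perp$, we add to $n$ a small nonzero vector of $V\cap b^\perp$. We then replace $a$ by a nearby nonzero vector orthogonal to $n$. So we may assume that $n\notin V^\perp$ and $a\neq0$.

There is $c\in\R^3$ such that $n\times c=b$ and $q\times c\in V$ for all $q\in\R^3$. If $V=\R^3$, take $c=b\times n/|n|^2$. If $V=\nu^\perp$, then $b\in V\cap n^\perp=\R(n\times\nu)$, and we take a multiple of $\nu$.

Let $u$ be given by Theorem \ref{thm:ms}, and set $f\coloneqq u\cdot Fa/|Fa|^2$ and $A\coloneqq fc$. Then $(u,A)$ is a test pair and $\curl A=\nabla f\times c\in V$. Where $\nabla u$ is within $\delta$ of $t_\pm Fa\otimes n$, the gradient $\nabla f$ is within $\delta/|Fa|$ of $t_\pm n$, so $\curl A$ is within $\delta|c|/|Fa|$ of $t_\pm b$. Thus \eqref{eq:resolved} holds for all small $\delta$.
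\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We proceed in four steps. In the first three, the wells are not plane. Let $\cA_j$ be as in Lemma \ref{lem:inapprox} and set $\cU_*\coloneqq\widehat{\cA_1^\lc}$. This set is open. It meets $SL(3)\times\{0\}$ by Lemma \ref{lem:twinning} applied to $T^0_0$. Fix $(F,M)\in\cU_*$.

\textbf{Step 1 (Iteration).} We follow the scheme of \cite{ms}. Let $\rho_\varepsilon$ be a standard mollifier. We construct test pairs $(u_j,A_j)$ on $\Omega$ such that $w_j\coloneqq(\nabla u_j,\curl A_j)$ satisfies
\[
(F,M)+w_j\in\widehat{\cA_j}\quad\text{a.e. in }\Omega .
\]
The first one is given by Lemma \ref{lem:lamination}. Set $\varepsilon_0\coloneqq1$. Given $(u_j,A_j)$, choose $0<\varepsilon_j<\varepsilon_{j-1}/2$ with $\|\rho_{\varepsilon_j}*w_j-w_j\|_{L^1}\leq2^{-j}$. Since $\cA_j\subset\cA_{j+1}^\lc$, Lemma \ref{lem:lamination} and refinement give $(u_{j+1},A_{j+1})$ within uniform distance $2^{-j}\varepsilon_j$ of $(u_j,A_j)$.

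The pairs converge uniformly to some $(u,A)$, with error at most $2^{1-j}\varepsilon_j$. The $w_j$ are uniformly bounded, so $w\coloneqq(\nabla u,\curl A)$ is bounded and vanishes a.e. outside $\Omega$. Moving the derivative onto the mollifier gives $\|\rho_{\varepsilon_j}*(w-w_j)\|_{L^1}\leq c\,2^{-j}$, with $c$ independent of $j$. Hence
\[
\|w-w_j\|_{L^1}\leq\|w-\rho_{\varepsilon_j}*w\|_{L^1}+(c+1)2^{-j}\to0 .
\]
It follows that $(F+\nabla u,M+\curl A)\in\widehat Z$ a.e. in $\Omega$.

\textbf{Step 2 (Return to the deformed configuration).} Set $y(x)\coloneqq Fx+u(x)$ on $\R^3$. This map is Lipschitz, has Jacobian one a.e., and has degree one because $u$ has compact support. So almost every point has exactly one preimage, and $y$ is injective outside a null set. By Lemma \ref{lem:inverse}, it is a bi-Lipschitz homeomorphism of $\R^3$. It agrees with $F$ outside $\Omega$, so $y(\Omega)=F\Omega$.

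Define $m$ on $y(\Omega)$ by $m\circ y\coloneqq\nabla y\,(M+\curl A)$. The inclusion in \eqref{eq:exact} follows from \eqref{eq:KZ}. For $\theta\in C^\infty_c(\R^3)$,
\[
\int_{y(\Omega)}m\cdot\nabla\theta\dd\xi=\int_\Omega(M+\curl A)\cdot\nabla(\theta\circ y)\dd x
=\int_\Omega M\cdot\nabla(\theta\circ F)\dd x=\int_{F\Omega}FM\cdot\nabla\theta\dd\xi .
\]
In the middle equality we used that $\curl A$ is divergence-free in $\R^3$, and that both $\curl A$ and the Lipschitz function $\theta\circ y-\theta\circ F$ vanish outside $\Omega$. This proves \eqref{eq:exact}. For $M=0$ it gives $E(y,m)=0$.

\textbf{Step 3 (Cubic crystals).} The cubic group acts irreducibly, so $V=\R^3$. We reach the identity by repeated twinning, in the spirit of \cite{bhattacharya92}. By Lemma \ref{lem:twinning}, all states below belong to $\cA_1^\lc$.

Start from a state $(C,0)$ and apply $T^{e_1,1}_0$ and then $T^{e_2,1}_0$. The strain becomes $\diag(c_1,c_2,c_3)$ with $c_1c_2c_3=1$. By $G$-invariance we may assume $c_1\geq1\geq c_2$. Set
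\[
\Delta\coloneqq c_1c_2,\qquad \alpha\coloneqq\frac{c_1+c_2}2,\qquad s\coloneqq\frac{c_1-c_2}2,\qquad\alpha'\coloneqq\frac{1+\Delta}2,\qquad s'\coloneqq\frac{1-\Delta}2 .
\]
Then $\alpha^2-s^2=\alpha'^2-s'^2=\Delta$ and $\alpha'\leq\alpha$, so $s'^2\leq\alpha\alpha'-\Delta\leq s^2$. Choose $\lambda,\lambda'\in[-1,1]$ with $\lambda^2s^2=\alpha\alpha'-\Delta$ and $\lambda'\lambda s=s'$.

In the basis $e\coloneqq(e_1-e_2)/\sqrt2$, $(e_1+e_2)/\sqrt2$, the upper $2\times2$ block of the strain changes under $T^{e,1}_\lambda$ and then $T^{e,2}_{\lambda'}$ as follows:
\[
\begin{pmatrix}\alpha&s\\ s&\alpha\end{pmatrix}\longmapsto\begin{pmatrix}\alpha'&\lambda s\\ \lambda s&\alpha\end{pmatrix}\longmapsto\begin{pmatrix}\alpha'&s'\\ s'&\alpha'\end{pmatrix}.
\]
The third row and column do not change. We have reached $\diag(1,\Delta,c_3)$. Since $\Delta c_3=1$, the same procedure applied to the last two entries leads to $I$.

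\textbf{Step 4 (Wells that are not separated).} Here the closure domains of \cite{jk90} suffice. Let $(C,M_1),(C,M_2)\in Z$ with $M_1,M_2$ linearly independent. Use linear coordinates in which $M_1=e_1$ and $M_2=e_2$. Consider the field equal to $(\partial_2\psi,-\partial_1\psi,0)$ on $(-1,1)^3$, where $\psi\coloneqq1-\max\{|x_1|,|x_2|\}$, and to zero elsewhere. It is divergence-free in $\R^3$ and takes the values $\pm M_1,\pm M_2$ in the cube.

Cover $\Omega$ up to a null set by disjoint dilated and translated copies of this cube. We obtain a divergence-free field $M$ that vanishes outside $\Omega$ and takes these four values in $\Omega$. With $F\coloneqq\sqrt C$, the state $y(x)\coloneqq Fx$, $m\circ y\coloneqq FM$ has zero energy.
\end{proof}

\section{Frustrated Crystals}\label{sec:frustration}

This section is devoted to the converse of Theorem \ref{thm:existence}.

\begin{theorem}[Frustration]\label{thm:frustration}
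Assume that the wells are plane and separated and that $\Omega$ is a bounded domain of class $C^1$. Then $E>0$ on $\cQ$. In particular, $E$ has no minimizer.
\end{theorem}

The core of the proof is a statement about divergence-free fields whose direction is constant on vertical lines. No regularity is assumed for this direction or for the orientation of the field. In particular, the vanishing of the normal trace on the graph below gives no immediate information, since the orientation may oscillate rapidly there.

\begin{proposition}[Columnar fields]\label{prop:columnar}
Let $m\in L^\infty(\R^3;\R^3)$ have compact support and satisfy $\dv m=0$. Let $D\subset\R^2$ be an open disc, let $a\in\R$, and let $f\colon D\to\R$ be Lipschitz with $\inf f>a$. Assume that, a.e. in $P\coloneqq D\times(a,+\infty)$,
\begin{equation}\label{eq:columnar}
m(\xi',t)=s(\xi',t)\,\big(v(\xi'),w(\xi')\big),\qquad|s|=\chi_{\{t<f(\xi')\}},
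\end{equation}
where $v\in L^\infty(D;\R^2)$, $w\in L^\infty(D)$ and $|v|\geq c>0$. Then $v\cdot\nabla f=w$ on a subset of $D$ of positive measure.
\end{proposition}

\begin{proof}
Choose bounded Borel representatives for which \eqref{eq:columnar} and $|v|\geq c$ hold everywhere. Let $L\coloneqq\sup|m|$, let $\pi(\xi',t)\coloneqq\xi'$, and let $\eta$ be given by Theorem \ref{thm:superposition}.

By Fubini's theorem, given a Lebesgue null set, $\eta$-almost every curve spends zero time in it. Likewise, $\eta$-almost every curve satisfies $m(\Gamma)\neq0$ a.e., and we discard the others. The remaining curves cannot enter the open set $P\cap\{t>f\}$, where $m=0$. Thus, while $\Gamma$ is in $P$,
\begin{equation}\label{eq:below}
\Gamma_3\leq f(\pi\Gamma)\ \text{ everywhere},\qquad|\pi\dot\Gamma|\geq c\ \text{ a.e.}
\end{equation}
We argue by contradiction and assume that $v\cdot\nabla f\neq w$ a.e. in $D$.

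\textbf{Step 1 (A stream function).} We adapt a construction from \cite{bbg}. The curves with $\Gamma(0)\in P$ have positive measure. By \eqref{eq:below}, each has a rational time $r_0>0$ with $\Gamma([0,r_0])\subset P$ and $\pi\Gamma(r_0)\neq\pi\Gamma(0)$. By countability, we find $r_0>0$ and disjoint closed discs $D_0,D_1\subset D$ such that
\[
\mathcal T\coloneqq\{\Gamma:\ \Gamma([0,r_0])\subset P,\ \pi\Gamma(0)\in D_0,\ \pi\Gamma(r_0)\in D_1\}
\]
has positive measure. Define a vector measure $J$ on $\R^2$ by
\[
\int\Theta\cdot\mathrm dJ\coloneqq\int_{\mathcal T}\int_0^{r_0}\Theta(\pi\Gamma)\cdot\pi\dot\Gamma\dd r\dd\eta
=\int_{\mathcal T}\int_0^{r_0}(\Theta\cdot v)(\pi\Gamma)\,s(\Gamma)\dd r\dd\eta .
\]
In view of the marginals of $\eta$, the measure $J$ has a density of the form $qv\chi_D$, with $|q|\leq r_0(\sup f-a)$. For smooth $\theta$,
\[
\int\nabla\theta\cdot\mathrm dJ=\int_{\mathcal T}\big(\theta(\pi\Gamma(r_0))-\theta(\pi\Gamma(0))\big)\dd\eta .
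\]
So $J$ is divergence-free outside $D_0\cup D_1$. It does not vanish identically there, as we see by taking $\theta=0$ near $D_0$ and $\theta=1$ near $D_1$.

Hence, on some open disc $D'\subset D\setminus(D_0\cup D_1)$, the field $qv$ is the rotated gradient of a nonconstant Lipschitz function $\psi$. In particular,
\begin{equation}\label{eq:stream}
v\cdot\nabla\psi=0\quad\text{a.e. in }D'.
\end{equation}
We extend $\psi$ to a Lipschitz function on $\R^2$ with compact support.

\textbf{Step 2 (Choice of a level curve).} Call a curve \emph{good} if $\psi(\pi\Gamma)$ is constant on every time interval during which $\Gamma\in D'\times(a,+\infty)$. By \eqref{eq:stream} and the chain rule, $\eta$-almost every curve is good. Therefore almost every $\xi'\in D'$ has the following properties:
\begin{enumerate}
\item[(a)] $\psi$ and $f$ are differentiable at $\xi'$, and there $v\cdot\nabla\psi=0$ and $v\cdot\nabla f\neq w$;
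\item[(b)] for almost every $t\in(a,f(\xi'))$ there is a good curve with $\Gamma(0)=(\xi',t)$.
\end{enumerate}
By the coarea formula, for almost every $h$ these properties hold $\haus$-a.e. on $\{\psi=h\}\cap D'$. Since $\psi$ is not constant in $D'$, this set has positive length for a set of levels $h$ of positive measure.

We now apply Theorem \ref{thm:abc}. It gives a component $\Sigma$ of such a level set that is a Jordan curve of finite length and meets $D'$. Let $\gamma\colon\R\to\Sigma$ be its periodic arclength parametrization. Choose an open interval $I$, shorter than a period, with $\gamma(I)\subset D'$. For almost every $\ell\in I$, the point $\gamma(\ell)$ satisfies (a) and (b), and both $\dot\gamma(\ell)$ and $v(\gamma(\ell))$ are orthogonal to $\nabla\psi(\gamma(\ell))\neq0$. Hence
\begin{equation}\label{eq:kappa}
\dot\gamma=\kappa\,v(\gamma)\quad\text{a.e. in }I
\end{equation}
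for a bounded Borel function $\kappa$ that does not vanish. Let $\Lambda$ be a primitive of $\kappa\,w(\gamma)$ on $I$.

After a shift of the parameter, we may assume that $0\in I$, that $\gamma(0)$ satisfies (a) and (b), that \eqref{eq:kappa} holds at $0$, and that $\dot\Lambda(0)=\kappa(0)w(\gamma(0))$. We normalize $\Lambda(0)=0$.

\textbf{Step 3 (Curves above the level curve).} Fix $\rho\in(0,1)$ with
\[
L\rho<\min\big\{\dist(\gamma(0),\partial D'),\ \dist(0,\partial I),\ (\inf f-a)/2\big\}.
\]
Let $\Gamma$ be a good curve with $\Gamma(0)=(\gamma(0),t)$, where $(a+\inf f)/2<t<f(\gamma(0))$. On $[-\rho,\rho]$ it stays in $D'\times(a,+\infty)$, so its projection stays in $\Sigma$. Thus $\pi\Gamma(r)=\gamma(\ell(r))$ for a continuous function $\ell$ with $\ell(0)=0$.

The arc of $\gamma$ between $\ell(r_1)$ and $\ell(r_2)$ is contained in $\pi\Gamma([r_1,r_2])$. Hence $\ell$ is $L$-Lipschitz and takes values in $I$. Since $\gamma$ is $1$-Lipschitz, \eqref{eq:below} gives $|\dot\ell|\geq c$ a.e. In particular, preimages of null sets under $\ell$ are null, and the chain rule applies to $\gamma\circ\ell$ and $\Lambda\circ\ell$. From \eqref{eq:columnar} and \eqref{eq:kappa} we obtain
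\[
\kappa(\ell)\,\dot\ell=s(\Gamma),\qquad\dot\Gamma_3=s(\Gamma)\,w(\gamma(\ell))=\frac{\mathrm d}{\mathrm dr}\Lambda(\ell)\qquad\text{a.e. in }[-\rho,\rho].
\]
The second identity gives $\Gamma=(\gamma(\ell),t+\Lambda(\ell))$. The first then shows that $\sgn\dot\ell=\omega(\ell)$ a.e., where $\omega\coloneqq s(\gamma,t+\Lambda)\sgn\kappa$ is a Borel function on $I$ with $|\omega|\leq1$. Consequently, for $r_1<r_2$,
\[
c\,(r_2-r_1)\leq\int_{r_1}^{r_2}\omega(\ell)\,\dot\ell\dd r=\int_{\ell(r_1)}^{\ell(r_2)}\omega\leq|\ell(r_2)-\ell(r_1)| .
\]
So $\ell$ is strictly monotone and its range contains $[-c\rho,c\rho]$. By \eqref{eq:below},
\[
t+\Lambda\leq f\circ\gamma\quad\text{on }[-c\rho,c\rho].
\]

The number $\rho$ does not depend on $t$, and by (b) we may let $t\to f(\gamma(0))$. It follows that $f\circ\gamma-\Lambda$ has a local minimum at $0$. Its derivative there is $\kappa(0)\,(v\cdot\nabla f-w)(\gamma(0))$, which is nonzero by (a). This contradiction ends the proof.
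\end{proof}

We apply the proposition near the top of the body, where self-contact cannot interfere.

\begin{proof}[Proof of Theorem \ref{thm:frustration}]
By Remark \ref{rem:inf}, it suffices to exclude that $E(y,m)=0$. Suppose that this holds, and extend $m$ by zero. Then $(\nabla y,m\circ y)\in K$ a.e., $m$ is bounded and $\dv m=0$ in $\R^3$.

\textbf{Step 1 (Normalization).} We can choose $d$ in \eqref{eq:plane} so that $\R d$ is not an easy axis. This follows from Lemma \ref{lem:mirrors}(i) if there are several strains. If there is only one, then $d$ is arbitrary.

Change the reference coordinates by $x\mapsto RU_0x$, where the rotation $R$ sends $U_0d$ to a multiple of $e_3$, and transform $Z$ accordingly. The domain is still of class $C^1$, \eqref{eq:KZ} still holds, and distinct easy axes still have distinct strains. Now $Ce_3=e_3$ for every strain, and no easy axis is vertical. Rigid motions of the deformed configuration preserve states of zero energy. So, by Lemmas \ref{lem:inverse} and \ref{lem:plane-strain}, we may assume that $y$ is a locally bi-Lipschitz homeomorphism with
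\begin{equation}\label{eq:vertical}
y_3=x_3,\qquad\partial_3y=e_3\qquad\text{in }\Omega .
\end{equation}

\textbf{Step 2 (The top of the body).} The outer normal $n$ equals $e_3$ at all highest points of $\overline\Omega$. Hence there is $a<\max_{\overline\Omega}x_3$ such that $n_3>0$ on $\partial\Omega\cap\{x_3\geq a\}$. A vertical segment descending from a point of $\Omega$ to the level $a$ cannot meet $\partial\Omega$, since $n_3\leq0$ at the first contact. Therefore
\[
\Omega\cap\{x_3>a\}=\{(x',t):\ x'\in O,\ a<t<f_0(x')\},\qquad O\coloneqq\{x':\ (x',a)\in\Omega\},
\]
with $f_0\in C^1(O)$. By \eqref{eq:vertical}, on this set $y(x)=(\varphi(x'),x_3)$, where $\varphi$ is a locally bi-Lipschitz homeomorphism of $O$ onto an open subset of $\R^2$. Since $y_3=x_3$ in all of $\Omega$,
\begin{equation}\label{eq:cap}
y(\Omega)\cap\{\xi_3>a\}=\{(\xi',t):\ \xi'\in\varphi(O),\ a<t<f(\xi')\},\qquad f\coloneqq f_0\circ\varphi^{-1}.
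\end{equation}

In $\Omega\cap\{x_3>a\}$ the strain depends only on $x'$. The wells are separated, so the easy axis does too. Thus $m\circ y=\pm\nabla y\,M(x')$ for a measurable function $M=(M',M_3)$ that takes finitely many values, each spanning an easy axis. Together with \eqref{eq:cap}, this shows that $m$ has the form \eqref{eq:columnar} in $\varphi(O)\times(a,+\infty)$, with
\[
v\coloneqq(\nabla\varphi\,M')\circ\varphi^{-1},\qquad w\coloneqq M_3\circ\varphi^{-1}.
\]
Moreover, $|v|$ is bounded away from zero, because $M'\neq0$ and $(\nabla\varphi)^{-1}$ is bounded.

\textbf{Step 3 (A transversal piece of the boundary).} Choose a unit vector $\nu$ that is close to $e_3$ and not orthogonal to any easy axis. Let $\bar x$ maximize $\nu\cdot x$ over $\overline\Omega$. Then $n(\bar x)=\nu$, and $\bar x_3>a$ if $\nu$ is close enough to $e_3$. So $\bar x$ lies on the graph of $f_0$, and by continuity no easy axis is tangent to this graph near $\bar x$. For a small disc $D$ centred at $\varphi(\bar x')$, the function $f$ is Lipschitz in $D$, $\inf_Df>a$, and
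\[
v\cdot\nabla f-w=(M'\cdot\nabla f_0-M_3)\circ\varphi^{-1}\neq0\quad\text{a.e. in }D .
\]
This contradicts Proposition \ref{prop:columnar}.
\end{proof}

\end{document}
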